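# A counting proof that flip components over strongly irregular disks are exponentially small

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Marreiros proved that if a quadriculated disk $D$ is strongly irregular, then two random domino tilings of $D\times[0,N]$ are connected by flips with exponentially small probability. We give a one-page proof by finite counting. It uses only the definition of the domino group and the inequality $x+1/x\ge 2$. In a separate section we show that exponential decay holds exactly when the even domino group is nonamenable.

## 1. The theorem and its history

Let $D$ be a nontrivial balanced quadriculated disk, and let $\mathcal T_N$ be the set of domino tilings of $D\times[0,N]$. We consider only heights $N$ with $\mathcal T_N\ne\emptyset$. A *flip* replaces two dominoes that fill a $2\times2\times1$ box, in any orientation, by the other pair that fills it. We write $t\approx t'$ if a sequence of flips joins $t$ to $t'$. The classes of this relation are the *flip components*.

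The disk is *strongly irregular* if its even domino group $G^+$, recalled in Section 2, maps onto the free group $F_2=\langle a,b\rangle$. We prove Theorem 1 of de Marreiros [M] in the following form, for heights of both parities.

**Theorem 1.** *Let $D$ be strongly irregular. There are positive integers $K$ and $L$, depending only on $D$, such that for every $N$ and every flip component $C\subseteq\mathcal T_N$,*

$$
|C|\le\Big(1-\frac1{2K}\Big)^{\lfloor N/L\rfloor}|\mathcal T_N|. \tag{1}
$$

*In particular, if $\mathbf T_1,\mathbf T_2$ are independent and uniform in $\mathcal T_N$, then $\mathbb P(\mathbf T_1\approx\mathbf T_2)=o(c^N)$ for some $c\in(0,1)$.*

**Previous work.** Saldanha [S1] introduced the domino group and showed that the rectangles $[0,2]\times[0,m]$, $m\ge3$, are strongly irregular. Many more examples are given in [M]. Saldanha's results in [S2] give $\mathbb P(\mathbf T_1\approx\mathbf T_2)\to0$ for every nontrivial disk. Exponential decay for strongly irregular disks is due to de Marreiros. That proof, the only one I know of in the literature, has three stages.

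1. It shows that, outside an exponentially unlikely event, a random tiling contains linearly many blocks from a prescribed family. This uses a construction of tilings with prescribed ends [S1], a Perron–Frobenius estimate for the distribution of plugs [S2], stochastic domination and Chernoff's inequality.
2. It resamples these blocks, which gives a walk on $F_2$ whose random steps alternate with deterministic ones.
3. It removes the deterministic steps using the theorem of Angel, Richey, Spinka and Yehudayoff [ARSY], and then applies the Varopoulos–Carne bound.

One could also approach the theorem through the transfer matrix, using Kesten's theorem [K1, K2] or its extension to Markov chains [St]. That route compares a Perron eigenvalue with the spectral radius of an operator on an infinite cover.

**What is new.** We cut the cylinder at equally spaced heights and fix the dominoes that cross the cuts. The pieces between the cuts can then be chosen independently. With suitable labels in $F_2$, every piece has choices labelled $a$, $a^{-1}$, $b$ and $b^{-1}$, whatever was fixed at the cuts.

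Thus there is no exceptional event to bound, no need to estimate $|\mathcal T_N|$, and no deterministic step to remove. What remains is one counting inequality, Lemma 2, which we prove directly. None of the tools listed above is used in the proof of Theorem 1.

The proof occupies Sections 3 and 4. Section 5 is a complement: it uses Kesten's theorem to replace strong irregularity by a necessary and sufficient condition.

**Credit for ideas.** Placing a prescribed tiling between two connecting pieces is also a step in [M], and fixed-length connecting words are used in [St]. Lemma 2 is a counting version of Kesten's bound for free groups [K1]. Its proof combines the reciprocal edge weights familiar from expander estimates [GG] with a comparison of a walk and its time reversal, as in [P].

## 2. The domino group

This section recalls definitions from [S1, §§3, 5] and [M, §2].

A *plug* is a set of unit squares of $D$ with equally many squares of each colour. A *floor* from $p$ to $q$ consists of disjoint plugs $p,q$ and a planar domino tiling of the remaining squares of $D$. A *path* is a finite sequence of floors, each starting at the plug where the previous one ends.

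Tilings in $\mathcal T_N$ are exactly the paths of length $N$ from $\emptyset$ to $\emptyset$. The $j$-th plug records the vertical dominoes that cross height $j$. We call a tiling *even* if its height is even.

Write $AB$ for the concatenation of two paths, and $\bar A$ for the path $A$ traversed backwards. A *backtrack* is a path of the form $A\bar A$. For even $M$, let $V_M\in\mathcal T_M$ be the tiling by vertical dominoes. It is a concatenation of copies of the backtrack $\emptyset\to D\to\emptyset$.

The *domino group* is the fundamental group, based at $\emptyset$, of a complex whose vertices are the plugs and whose edges are the floors. Concretely, it is the set of tilings modulo flips and the insertion or deletion of backtracks, with concatenation as its operation. The even tilings form the subgroup $G^+$.

A homomorphism $\phi$ on $G^+$ is therefore a function on even tilings such that:

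- $\phi(tt')=\phi(t)\phi(t')$;
- $\phi$ is unchanged by flips and by inserting or deleting backtracks.

These are the only properties used for Theorem 1. We write $e$ for the identity of a group.

## 3. Counting products in the free group

Put $S=\{a,a^{-1},b,b^{-1}\}$.

**Lemma 2.** *Let $\Omega_1,\dots,\Omega_k$ be finite sets whose elements $\omega$ carry labels $\ell(\omega)\in F_2$. Suppose that every element of $S$ occurs as a label in every $\Omega_i$. Then, for each $g\in F_2$, the number of tuples $(\omega_1,\dots,\omega_k)\in\Omega_1\times\dots\times\Omega_k$ with $\ell(\omega_1)\cdots\ell(\omega_k)=g$ is at most*

$$
Q=\prod_{i=1}^k\Big(|\Omega_i|-\frac12\Big).
$$

*Proof.* In each $\Omega_i$ mark four elements, one for each label in $S$. Let $|u|$ be the reduced word length of $u\in F_2$. For $\omega\in\Omega_i$ and $u,v\in F_2$, set

$$
w_\omega(u,v)=\begin{cases}2^{|u|-|v|}&\text{if $\omega$ is marked,}\\ 1&\text{otherwise.}\end{cases}
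$$

Then $w_\omega(u,v)\,w_\omega(v,u)=1$. Of the four words $ux$ with $x\in S$, at most one has length $|u|-1$, and the others have length $|u|+1$. Since $S=S^{-1}$, for every $u$ and either fixed sign we get

$$
\sum_{\omega\in\Omega_i}w_\omega\big(u,\,u\,\ell(\omega)^{\pm1}\big)\le(|\Omega_i|-4)+2+\frac32=|\Omega_i|-\frac12. \tag{2}
$$

Every tuple defines a forward walk from $e$ and a backward walk from $g$:

$$
u_0=e,\quad u_i=u_{i-1}\ell(\omega_i);\qquad\qquad v_k=g,\quad v_{i-1}=v_i\,\ell(\omega_i)^{-1}.
$$

Give these walks the positive weights

$$
W^+=\prod_{i=1}^k w_{\omega_i}(u_{i-1},u_i),\qquad W^-=\prod_{i=1}^k w_{\omega_i}(v_i,v_{i-1}).
$$

The sum of $W^+$ over all tuples is at most $Q$: sum over $\omega_k$ first, then over $\omega_{k-1}$, and so on, using (2) each time. Summing in the opposite order shows that the sum of $W^-$ is also at most $Q$.

If the labels of a tuple multiply to $g$, then $u_i=v_i$ for all $i$. Hence $W^+W^-=1$, and so $W^++W^-\ge2$. The sum of $W^++W^-$ over all tuples is at most $2Q$, so there are at most $Q$ such tuples. ∎

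## 4. Proof of Theorem 1

Let $\phi\colon G^+\to F_2$ be a surjective homomorphism.

**Blocks and their labels.** Call a plug $p$ *reachable* if there is a path of even length from $\emptyset$ to $p$. Choose one such path $U_p$ for each reachable plug, taking $U_\emptyset$ to be a vertical tiling. For each $x\in S$, choose an even tiling $t_x$ with $\phi(t_x)=x$. We have chosen finitely many paths, all starting at $\emptyset$. After prefixing vertical tilings, we may assume that they all have the same even length $h>0$.

Put $L=3h$. A *block* is a path of length $L$ between reachable plugs. Let $K$ be the number of blocks. Label a block $B$ from $p$ to $q$ by

$$
\ell(B)=\phi\big(U_p\,B\,\bar U_q\big).
$$

For all reachable $p,q$ and all $x\in S$, the path $\bar U_p\,t_x\,U_q$ is a block from $p$ to $q$. Deleting two backtracks gives its label:

$$
\ell\big(\bar U_p\,t_x\,U_q\big)=\phi\big(U_p\bar U_p\;t_x\;U_q\bar U_q\big)=x. \tag{3}
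$$

**Cutting a tiling.** Let $k=\lfloor N/L\rfloor$. Every $t\in\mathcal T_N$ can be written uniquely as

$$
t=B_1\cdots B_k\,R,
$$

where $B_i$ is a path of length $L$ from $p_{i-1}$ to $p_i$, with $p_0=\emptyset$, and $R$ is the remaining path. Since $L$ is even, each $p_i$ is reachable and each $B_i$ is a block.

Partition $\mathcal T_N$ according to the data $(p_1,\dots,p_k,R)$. Each part is a Cartesian product $\Omega_1\times\dots\times\Omega_k$, where $\Omega_i$ is the set of all blocks from $p_{i-1}$ to $p_i$. By (3), these sets satisfy the hypothesis of Lemma 2.

**Counting a component.** Fix a flip component $C$, a tiling $s\in C$ and one part of the partition. Let $t$ be a tiling of $C$ in that part. The tiling $t\bar s$ has even height $2N$, and $t\bar s\approx s\bar s$. Therefore

$$
e=\phi(t\bar s)=\ell(B_1)\cdots\ell(B_k)\;\phi\big(U_{p_k}R\,\bar s\big).
$$

For the second equality, prefix the vertical tiling $U_\emptyset$ and insert the backtrack $\bar U_{p_i}U_{p_i}$ after each $B_i$.

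The last factor is constant on the part. Hence $\ell(B_1)\cdots\ell(B_k)$ takes the same value for all such $t$. By Lemma 2, the proportion of the part that lies in $C$ is at most

$$
\prod_{i=1}^k\Big(1-\frac1{2|\Omega_i|}\Big)\le\Big(1-\frac1{2K}\Big)^k.
$$

Summing over the parts proves (1).

Finally, conditioning on $\mathbf T_1$ gives $\mathbb P(\mathbf T_1\approx\mathbf T_2)\le(1-\frac1{2K})^{\lfloor N/L\rfloor}$. This is $o(c^N)$ whenever $(1-\frac1{2K})^{1/L}<c<1$. ∎

## 5. Complement: the exact condition for exponential decay

Nothing above depends on this section. Let $D$ be any nontrivial balanced quadriculated disk, and let $m_N$ be the size of the largest flip component of $\mathcal T_N$. Then

$$
\big(m_N/|\mathcal T_N|\big)^2\le\mathbb P(\mathbf T_1\approx\mathbf T_2)\le m_N/|\mathcal T_N|.
$$

**Theorem 3.** *If $G^+$ is nonamenable, then $m_N/|\mathcal T_N|=o(c^N)$ for some $c\in(0,1)$. If $G^+$ is amenable, then $(m_N/|\mathcal T_N|)^{1/N}\to1$.*

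This is the analogue for flip components of the amenability criteria in [K2, St]. The second assertion needs an extra argument, because tilings of equal height that agree in $G^+$ need not be connected by flips. We use two published results.

- **Kesten [K1, K2].** Let $\mu$ be a finitely supported symmetric probability measure on a countable group $\Gamma$. Convolution by $\mu$ on $\ell^2(\Gamma)$ has norm $\lim_j\mu^{*2j}(e)^{1/(2j)}$. This norm equals $1$ if and only if the support of $\mu$ generates an amenable group.
- **Saldanha [S1, §5].** The group $G^+$ is finitely generated. An even tiling $t\in\mathcal T_r$ represents its identity if and only if $tV_M\approx V_{r+M}$ for some even $M$. The same then holds for every larger even $M$.

*Proof.* Suppose that $G^+$ is nonamenable. Repeat Section 4 with $\phi$ the identity map of $G^+$ and $S$ a finite symmetric generating set. Only Lemma 2 needs a replacement.

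Let $\lambda$ be the left regular representation of $G^+$. By Kesten's theorem, $\|\sum_{x\in S}\lambda(x)\|=|S|-\delta$ for some $\delta>0$. By (3) and the triangle inequality, the operator $A_i=\sum_{B\in\Omega_i}\lambda(\ell(B))$ has norm at most $|\Omega_i|-\delta$. The number of tuples whose labels multiply to $g$ is therefore

$$
\langle A_1\cdots A_k\mathbf 1_e,\mathbf 1_g\rangle\le\prod_{i=1}^k(|\Omega_i|-\delta).
$$

This proves (1) with $\delta/K$ in place of $1/(2K)$.

Now suppose that $G^+$ is amenable, so that all its subgroups are amenable. Fix an even $n>0$, and let $\mu$ be the law in $G^+$ of a uniform tiling in $\mathcal T_n$. Reversing paths shows that $\mu$ is symmetric. By Kesten's theorem, $\mu^{*2j}(e)\ge2^{-2j}$ for some $j\ge1$. Put $r=2jn$. Concatenating $2j$ tilings of height $n$, we see that the set $E\subseteq\mathcal T_r$ of tilings representing $e$ satisfies

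$$
|E|\ge(|\mathcal T_n|/2)^{2j}.
$$

Since $E$ is finite, there is $M_0$ such that $tV_M\approx V_{r+M}$ for all $t\in E$ and all even $M\ge M_0$. Applying this repeatedly from the right gives

$$
t_1\cdots t_kV_M\approx V_{kr+M}\qquad\text{for all }t_1,\dots,t_k\in E.
$$

Hence $m_N\ge|E|^{\lfloor(N-M_0)/r\rfloor}$ for even $N\ge M_0$, and so

$$
\liminf_{N\text{ even}}m_N^{1/N}\ge(|\mathcal T_n|/2)^{1/n}.
$$

Letting $n\to\infty$ gives

$$
\liminf_{N\text{ even}}m_N^{1/N}\ge\limsup_{N\text{ even}}|\mathcal T_N|^{1/N}.
$$

The right side lies between $1$ and $6^{|D|}$, since each cube has at most six possible partners. As $m_N\le|\mathcal T_N|$, the claim follows for even $N$.

If there is a tiling of some odd height $d$, appending it gives $m_N\ge m_{N-d}$ and $|\mathcal T_N|\le|\mathcal T_{N+d}|$. The claim for odd $N$ follows. ∎

## References

[ARSY] O. Angel, J. Richey, Y. Spinka and A. Yehudayoff, *Random walks on regular trees can not be slowed down*, Electron. J. Probab. 29 (2024); arXiv:2302.00760.

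[GG] O. Gabber and Z. Galil, *Explicit constructions of linear-sized superconcentrators*, J. Comput. System Sci. 22 (1981), 407–420.

[K1] H. Kesten, *Symmetric random walks on groups*, Trans. Amer. Math. Soc. 92 (1959), 336–354.

[K2] H. Kesten, *Full Banach mean values on countable groups*, Math. Scand. 7 (1959), 146–156.

[M] R. de Marreiros, *3D domino tilings: irregular disks and connected components under flips*, arXiv:2209.03109.

[P] R. Peyre, *A probabilistic approach to Carne's bound*, Potential Anal. 29 (2008), 17–36.

[S1] N. C. Saldanha, *Domino tilings of cylinders: the domino group and connected components under flips*, Indiana Univ. Math. J. 71 (2022); arXiv:1912.12102.

[S2] N. C. Saldanha, *Domino tilings of cylinders: connected components under flips and normal distribution of the twist*, Electron. J. Combin. 28(1) (2021), P1.28; arXiv:2007.09500.

[St] M. Stadlbauer, *An extension of Kesten's criterion for amenability to topological Markov chains*, Adv. Math. 235 (2013), 450–468; arXiv:1110.2942.
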